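\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\SU}{SU}

\title{Upper Bounds and Typical Counts in Real Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial of degree $n=mp$ is the Wronskian of a fixed number $d$ of $p$-dimensional spaces of polynomials of degree less than $m+p$. By the Mukhin--Tarasov--Varchenko Theorem, all of these spaces are real if all roots of the polynomial are real. We study how many are real when the polynomial is real and has $c$ pairs of nonreal roots.

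We prove an upper bound in terms of the position of the roots in the hyperbolic plane. It holds for separated roots outside a set of superexponentially small measure, and for fixed $p$ it meets the known lower bounds. If the roots in the upper half-plane are covered by $n^{1-\eps}$ hyperbolic discs of a fixed radius, and if $m+p$ is odd or at least $(\log n)^2$ roots are real, then the number of real solutions is $d^{\,1-c/n+o(1)}$. Thus the lower bounds are asymptotically attained by almost all instances of such an osculation type. We deduce a quantitative converse to the Mukhin--Tarasov--Varchenko Theorem and a square root law for the Wronski map.
\end{abstract}

\maketitle

\section{Introduction}

A real polynomial of degree $n$ can have $n$ real roots, but it usually has far fewer. For the Gaussian ensemble of Kostlan and of Shub and Smale, the expected number is $\sqrt n$ \cite{Kostlan,ShubSmale}. A real enumerative problem thus raises three questions in place of the single complex one. We may ask for the largest, the smallest, and the typical number of real solutions.

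In Schubert calculus these questions have been studied most closely for the inverse Wronski problem. It asks for the $p$-dimensional spaces of polynomials of degree less than $m+p$ whose Wronskian is a given polynomial $W$ of degree $n=mp$. Equivalently, it asks for the points common to $n$ hypersurface Schubert varieties whose flags osculate a rational normal curve at the roots of $W$. We write $d$ for the number of complex solutions and $N(W)$ for the number of real ones. Boris and Michael Shapiro conjectured that $N(W)=d$ when the roots of $W$ are real and distinct. Eremenko and Gabrielov proved this for $p=2$ \cite{EGannals}, and Mukhin, Tarasov, and Varchenko proved it in general \cite{MTVa,MTVb}.

Suppose instead that $W$ has $r$ real roots and $c$ pairs of conjugate nonreal roots. We call $(r,c)$ its osculation type. Eremenko and Gabrielov bounded $N(W)$ from below by a topological degree \cite{EGdeg}. Hein \cite{Hein}, and Hein, Hillar, and Sottile \cite{HHS}, tabulated the numbers of real solutions for hundreds of millions of osculating instances and found lower bounds depending on the osculation type. Mukhin and Tarasov proved such a bound, which is the absolute value of a character of the symmetric group \cite{MT}. Levinson and Purbhoo showed that this character is also a degree \cite{LP}, and Brazelton and Levinson study degrees of the Wronski map over other fields \cite{BL}.

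Signed counts cannot bound $N(W)$ from above. Neither can the osculation type, since every type contains instances with all $d$ solutions real \cite[Section 5.1]{LP}. The tables nevertheless lean heavily toward their smallest entries. For $p=m=3$ we have $d=42$. Of the $200{,}000$ instances with $r=1$ reported in \cite{Hein}, only $226$ had all solutions real, while $151{,}847$ had six, the least number observed. We are not aware of an earlier upper bound which accounts for this behavior, even for $p=2$. The probabilistic Schubert calculus of B\"urgisser and Lerario \cite{BuLe} treats independent uniformly distributed flags, and it does not apply to osculating flags.

Our first main result, Theorem~\ref{thm:upper}, is such a bound. Suppose that the roots of $W$ have modulus at most $B\ge n$ and mutual distances at least $1/B$, and that $c$ of them lie in $\rho$ hyperbolic discs of a fixed radius in the upper half-plane. Then
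\[
 N(W)\ \le\ p^{\,n-c}\exp\bigl(Kp\,n^{5/6}\rho^{1/6}(\log B)^2\bigr)
\]
with an absolute constant $K$, unless $W$ lies in a set of measure at most $\exp(-B^{\log B})$. For fixed $p$ we have $d=p^{\,n-o(n)}$. Each conjugate pair therefore costs a factor of $p$, once the pairs are crowded in the hyperbolic metric.

For fixed $p$ this meets the known lower bounds. Our second main result, Theorem~\ref{thm:count}, is the resulting formula
\[
 N(W)\ =\ d^{\,1-c/n+o(1)}\qquad\text{as } m\to\infty\,,
\]
under the hypotheses stated there. It holds with probability tending to one when the osculation points are chosen at random, provided that $m+p$ is odd or $r\ge(\log n)^2$. For $c=0$ it agrees with the Mukhin--Tarasov--Varchenko Theorem. At the other end, it shows that a Kostlan polynomial is the Wronskian of $d^{1/2+o(1)}$ real spaces.

The reason for the exponent is that a solution is described by residues at the roots of $W$, and B\'ezout's Theorem allows $p$ choices at each root. A real solution is determined by its residues at $n-c$ of the roots. The equations at those roots involve the remaining residues only through a matrix which is close to one of small rank, so we expect about $p^{\,n-c}$ real solutions. The difficulty is that a small error may create many solutions where the equations are nearly singular. We control this with a commutation relation satisfied by their Jacobian.

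In Section~\ref{sec:background}, we set up the problem and estimate the known lower bounds. In Section~\ref{sec:square}, we write it as a square system of quadratic equations. In Section~\ref{sec:upper}, we prove the upper bound, and in Section~\ref{sec:typical}, we apply it to typical instances.

\section{The Inverse Wronski Problem}\label{sec:background}

\subsection{Preliminaries}

We fix integers $p\ge2$ and $m\ge1$, and we set $n:=mp$ and $q:=p-1$. For $x=(x_{ab})\in\C^n$, let $V_x$ be the span of
\[
 f_a\ :=\ t^{m+a}+\sum_{b=0}^{m-1}x_{ab}\,t^b\,,\qquad 0\le a<p\,.
\]
These spaces form the big cell of the Grassmannian of $p$-planes in the polynomials of degree less than $m+p$. They are exactly the $p$-planes whose Wronskian has degree $n$. The Wronskian of $f_0,\dots,f_{p-1}$ is $w_0W_x$, where $w_0:=\prod_{a<p}a!$ and $W_x$ is monic. We identify monic polynomials of degree $n$ with their vectors of coefficients. The \emph{Wronski map} $\Psi\colon x\mapsto W_x$ is a finite map $\C^n\to\C^n$ \cite{EH} of degree
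\[
 d\ =\ n!\,\prod_{a=0}^{p-1}\frac{a!}{(m+a)!}\,.
\]
For fixed $p$, Stirling's formula gives
\begin{equation}\label{eq:d}
 \log d\ =\ n\log p+O(\log n)\,.
\end{equation}

\begin{definition}
A \emph{solution} for a monic polynomial $W$ of degree $n$ is a space $V_x$ with $W_x=W$. It is \emph{real} if $x\in\R^n$, and \emph{simple} if the differential of $\Psi$ at $x$ is invertible. We write $N(W)$ for the number of real solutions.
\end{definition}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $|\cdot|$ for the Lebesgue measure of a subset of $\R^n$. We will use four classical facts. For the second and third, see \cite{Chirka}.
\begin{itemize}
\item (B\'ezout) The number of isolated common zeros of $k$ polynomials on $\C^k$ is at most the product of their degrees.
\item (Lelong) If $Z\subset\C^\nu$ is a variety of pure dimension $\kappa$, then the part of $Z$ within distance $\eta$ of a point of $Z$ has volume at least $\pi^\kappa\eta^{2\kappa}/\kappa!$.
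\item (Wirtinger) The volume of an open subset of $Z$ is the sum of the volumes of its projections to the $\binom{\nu}{\kappa}$ coordinate $\kappa$-planes, counted with multiplicity.
\item (Brudnyi--Ganzburg \cite{BG}) If $G$ is a real polynomial of degree at most $e$, and $\omega$ is a subset of positive measure of a convex body $\Omega\subset\R^n$, then $\sup_\Omega|G|\le(4n|\Omega|/|\omega|)^e\sup_\omega|G|$.
\end{itemize}

\subsection{Known Lower Bounds}

Let $W$ be real, with distinct roots and osculation type $(r,c)$, and suppose all of its solutions are simple. Mukhin and Tarasov \cite[Corollary 7.3]{MT} proved that $N(W)\ge|\chi(r,c)|$, where $\chi(r,c)$ is the value of the irreducible character of $S_n$ of shape $(m^p)$ on a product of $c$ disjoint transpositions; see also \cite[Corollary 1.4]{LP}. By the formula of Frobenius,
\begin{equation}\label{eq:chi}
 \chi(r,c)\ =\ \int_{\SU(p)}(\tr g)^r(\tr g^2)^c\,dg\,.
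\end{equation}
When $m\ge p$ and $m+p$ is odd, Eremenko and Gabrielov \cite{EGdeg} proved that
\begin{equation}\label{eq:EG}
 N(W)\ \ge\ \frac{(n/2)!}{\prod_{i=1}^{p}\bigl(\frac{m-p-1}{2}+i\bigr)!}\ \prod_{i=1}^{p-1}\frac{i!\,(m-i)!}{(m-p+2i)!}\,.
\end{equation}

\begin{proposition}\label{prop:lower}
Fix $p$, let $m$ be sufficiently large, and let $W$ be as above. If $r\ge(\log n)^2$ or $m+p$ is odd, then
\[
 \log N(W)\ \ge\ (n-c)\log p-O\bigl((\log n)^2\bigr)\,.
\]
\end{proposition}

\begin{proof}
Suppose $r\ge(\log n)^2$, and divide the integrand of \eqref{eq:chi} by $p^{r+c}=p^{n-c}$. As $p$ divides $r+2c$, the integrand is invariant under the center of $\SU(p)$. At $g=\exp(\sqrt{-1}X)$, with $X$ small, Hermitian, and traceless, it equals
\[
 \exp\Bigl(-\frac{r+4c}{2p}\tr X^2+O(n\|X\|^3)\Bigr)\,.
\]
Since $n\le r+4c\le2n$, Laplace's method shows that a small fixed neighborhood of the center contributes $(\gamma+o(1))(r+4c)^{-(p^2-1)/2}$, where $\gamma>0$ depends only on $p$. Off this neighborhood $|\tr g|/p\le\theta$ for some $\theta<1$, so the rest of the integral has modulus at most $\theta^r$, which is negligible.

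Suppose $m+p$ is odd and $r<(\log n)^2$. The first factor of \eqref{eq:EG} is a multinomial coefficient whose $p$ parts differ by bounded amounts, and the second is a nonzero rational function of $m$. Thus $\log N(W)\ge\frac n2\log p-O(\log n)$, while $n-c=(n+r)/2$.
\end{proof}

\section{A Square Formulation via Residues}\label{sec:square}

In this section and the next, all implied constants are absolute.

\subsection{The Residue Equations}

Suppose that $W=W_x$ has distinct roots $y_1,\dots,y_n$. Let
\[
 D\ =\ \partial^p+a_1\partial^{p-1}+\dots+a_p
\]
be the differential operator with kernel $V=V_x$. By Cramer's rule, $a_1=-W'/W$ and $a_j=W_j/W$, where $W_j\in w_0^{-1}\Z[x,t]$ has degree at most $p$ in $x$ and at most $n-j$ in $t$. Therefore
\[
 a_j\ =\ \sum_{i=1}^n\frac{u_{j,i}}{t-y_i}\,,\qquad\text{with}\quad u_{1,i}=-1\,.
\]
As $a_j=O(t^{-j})$ at infinity and $D$ annihilates $f_0,\dots,f_{p-1}$, we also have
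\begin{equation}\label{eq:indicial}
 D\,t^e\ =\ \prod_{a=0}^{p-1}(e-m-a)\cdot t^{e-p}+(\text{terms of lower degree})\,.
\end{equation}

\begin{definition}
The \emph{residue vector} of $V$ is $u=(u_{j,i})\in\C^{qn}$, where $2\le j\le p$ and $1\le i\le n$. For the same indices, and with $u_{p+1,i}:=0$, we define
\begin{equation}\label{eq:F}
 F_{j,i}(u)\ :=\ u_{j+1,i}+u_{2,i}\,u_{j,i}+\sum_{k\ne i}\frac{u_{j,k}-u_{j,i}}{y_i-y_k}\,.
\end{equation}
These are the components of a map $F\colon\C^{qn}\to\C^{qn}$.
\end{definition}

The residue vector determines $V$. If $V$ is real, then $u_{j,k}=\overline{u_{j,i}}$ whenever $y_k=\overline{y_i}$. The equations $F=0$ are the classical conditions for the singularities of $D$ to be apparent. For $p=2$ they are familiar from the Gaudin model \cite{Sklyanin}.

\begin{proposition}\label{prop:equations}
The residue vector of $V$ satisfies $F(u)=0$.
\end{proposition}

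\begin{proof}
Fix $i$, let $s:=t-y_i$, and let $b_j:=\sum_{k\ne i}u_{j,k}/(y_i-y_k)$, so that $a_j=u_{j,i}/s+b_j+O(s)$. For a power series $f$ in $s$, the coefficients of $s^{-1}$ and $s^0$ in $Df$ are
\begin{equation}\label{eq:twoforms}
 \sum_{j=1}^pu_{j,i}\,f^{(p-j)}(y_i)\qquad\text{and}\qquad\sum_{j=1}^p(u_{j+1,i}+b_j)\,f^{(p-j)}(y_i)\,.
\end{equation}
Here $f^{(p)}(y_i)$ has cancelled, because $u_{1,i}=-1$. Since $y_i$ is a simple root of $W$, the vectors $(f(y_i),\dots,f^{(p-1)}(y_i))$ with $f\in V$ fill a hyperplane. Both forms \eqref{eq:twoforms} vanish on it, so the second is a multiple of the first. The terms with $j=1$ show that the factor is $-(u_{2,i}+b_1)$, and the remaining terms give $F_{j,i}(u)=0$.
\end{proof}

\begin{example}
Let $p=2$ and $m=1$. Then $WD=W\partial^2-W'\partial+2$, so $u_{2,1}=-u_{2,2}=2/(y_1-y_2)$. This satisfies the equation $u_{2,1}^2+(u_{2,2}-u_{2,1})/(y_1-y_2)=0$.
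\end{example}

\begin{proposition}\label{prop:bounded}
Suppose $\sum_{k\ne i}|y_i-y_k|^{-1}\le1/(4p^2)$ for every $i$. Then each zero $u$ of $F$ has $|u_{j,i}|\le1$ for all $j$ and $i$.
\end{proposition}

\begin{proof}
Let $R$ be the maximum of $|u_{j,i}|^{1/(j-1)}$, attained at $(j_0,i_0)$, and suppose $R>1$. Set $\alpha_j:=u_{j,i_0}/R^{j-1}$, so $|\alpha_j|\le1$. By \eqref{eq:F}, $|\alpha_{j+1}+\alpha_2\alpha_j|\le1/(2p^2)$. By induction, $|\alpha_j|$ differs from $|\alpha_2|^{j-1}$ by less than $1/(2p)$ for $2\le j\le p+1$. Taking $j=j_0$ gives $|\alpha_2|>1-1/(2p)$, whence $|\alpha_2|^p>1/2$. Taking $j=p+1$ gives $|\alpha_2|^p<1/(2p)$, a contradiction.
\end{proof}

\subsection{The Jacobian}

We write $dF(u)$ for the Jacobian matrix of $F$ at $u$. Since $F$ is quadratic,
\begin{equation}\label{eq:quadratic}
 F(u+h)\ =\ F(u)+dF(u)h+Q(h,h)\,,\qquad \|Q(h,h')\|\le\|h\|\,\|h'\|\,,
\end{equation}
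where $Q$ is the symmetric bilinear map with $Q(h,h)_{j,i}=h_{2,i}h_{j,i}$.

\begin{proposition}\label{prop:jacobian}
If $V$ is a simple solution with residue vector $u$, then $dF(u)$ is invertible.
\end{proposition}

\begin{proof}
Suppose $dF(u)h=0$ with $h\neq0$. Over $\C[\epsilon]/(\epsilon^2)$, the vector $u+\epsilon h$ is a zero of $F$. It defines an operator $D_\epsilon=D+\epsilon\dot D$, where
\[
 \dot D\ =\ \sum_{j=2}^p\sum_{i=1}^n\frac{h_{j,i}}{t-y_i}\,\partial^{p-j}\ \neq\ 0\,.
\]

We claim that for each $f\in V$ the equation $Dg=-\dot Df$ has a polynomial solution. Fix $i$, let $s=t-y_i$, and apply $D_\epsilon$ to a series $\sum_l\phi_ls^l/l!$. For $k\ge0$, the coefficient of $s^{k-1}$ is $(k-1)\phi_{p+k-1}/k!$ plus a combination of earlier $\phi_l$. By \eqref{eq:twoforms} and $F(u+\epsilon h)=0$, the coefficient for $k=1$ is a multiple of that for $k=0$. Thus any choice of $\phi_0,\dots,\phi_{p-2},\phi_p$ extends uniquely to a series annihilated by $D_\epsilon$. Choosing the Taylor coefficients of $f$, we obtain a power series $\hat g_i\in\C[[s]]$ with $D\hat g_i=-\dot Df$.

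Variation of constants gives another solution $g=g_0+\sum_i\ell_i\log(t-y_i)$, where $\ell_i\in V$ and $g_0$ is rational with finite poles only at the $y_i$. The kernel of $D$ on $\C((s))[\log s]$ is $V$, so $g-\hat g_i\in V$. Hence $\ell_i=0$ and $g_0$ is regular at $y_i$. This holds for each $i$, which proves the claim.

Choose polynomials $\dot f_a$ with $D\dot f_a=-\dot Df_a$. After subtracting elements of $V$, we may assume that they involve none of $t^m,\dots,t^{m+p-1}$. By \eqref{eq:indicial}, $\deg D\dot f_a=\deg\dot f_a-p$.

Expand the coefficients of $\dot D$ at infinity, and give $t$ degree $1$ and $\partial$ degree $-1$. Let $\sum_j\gamma_jt^{k-j}\partial^{p-j}$ be the part of $\dot D$ of highest degree. The coefficients of $\dot D$ vanish at infinity, so $\gamma_j=0$ for $j\le k$. Therefore $\dot Dt^e=R(e)t^{e+k-p}+\cdots$ for a nonzero polynomial $R$ of degree at most $p-k-1$. It follows that $\deg\dot f_a\le m+a+k$, with equality if $R(m+a)\ne0$.

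If $k\ge0$, then equality is excluded for $0\le a\le p-k-1$, and $R$ has too many roots. So $k<0$, and every $\dot f_a$ has degree less than $m$. The polynomials $f_a+\epsilon\dot f_a$ then give a tangent vector to the big cell. They are annihilated by $D_\epsilon$, so their Wronskian has logarithmic derivative $-a_1$ and equals $w_0W$. Since $V$ is simple, all $\dot f_a$ vanish. Thus $\dot D$ annihilates $V$, which is impossible for a nonzero operator of order less than $p$.
\end{proof}

\subsection{The Exceptional Set}\label{sec:exceptional}

\begin{definition}
Let $B\ge n$ be an integer. A monic polynomial $W$ of degree $n$ is \emph{$B$-separated} if its roots $z_1,\dots,z_n$ satisfy $|z_i|\le B$ and $|z_i-z_k|\ge1/B$ for $i\ne k$.
\end{definition}

We fix $B$ and set
\[
 \lambda:=4B^4\qquad\text{and}\qquad M:=B^7\ge128\,.
\]
The substitution $t\mapsto t/\lambda$ carries the solutions for $W$ to the solutions for the polynomial with roots $y_i:=\lambda z_i$, and it preserves reality and simplicity. From now on, $F$ and all residue vectors refer to these dilated roots. If $W$ is $B$-separated, then $|y_i-y_k|\ge4B^3$. As $p\le n\le B$, Proposition~\ref{prop:bounded} applies, and each residue vector satisfies
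\begin{equation}\label{eq:bounds}
 |u_{j,i}|\le1\,,\qquad \|dF(u)\|\le3+\sqrt q\le M\,.
\end{equation}
We also have $|y_i|\le M$ and $qn+1\le M$.

\begin{proposition}\label{prop:exceptional}
For each $\tau\ge0$ there is a set $E=E(B,\tau)$ of real monic polynomials of degree $n$, with $|E|\le\exp(-e^\tau)$, which has the following property. If $W\notin E$ is real and $B$-separated, then all of its solutions are simple, and the residue vector $u$ of each real solution satisfies
\[
 \|dF(u)^{-1}\|\ \le\ \exp\bigl(B^{O(1)}e^\tau\bigr)\,.
\]
\end{proposition}

\begin{proof}
Let $D$ and $W_j$ belong to $V_x$ before dilation, so that $u_{j,i}=\lambda^{1-j}W_j(z_i)/W_x'(z_i)$.

We first bound $x$ when $W=W_x$ is $B$-separated. By \eqref{eq:bounds}, the coefficients of $W$ and of $W_j=\lambda^{j-1}\sum_iu_{j,i}W/(t-z_i)$ are at most $\exp(B^{O(1)})$ in modulus. The same is then true of $WDt^b$ for $b<m+p$. By \eqref{eq:indicial}, for $b<m$ this polynomial has degree $n+b-p$, and its leading coefficient is a nonzero integer. So the equation $WDf_a=0$ determines $x_{a,m-1},\dots,x_{a,0}$ in turn, and $|x_{ab}|\le R$ for some $R=\exp(B^{O(1)})$ independent of $W$.

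Let $\Disc:=\prod_{i\ne k}(z_i-z_k)$. Each entry of $\lambda^pw_0\Disc\cdot dF(u)$ is a polynomial in $x$ and $z$ with integer coefficients and degree $O(n^2)$. Permuting the roots permutes the rows and columns in the same way, so the determinant of this matrix is symmetric in $z$. The elementary symmetric functions of $z$ are, up to sign, the coefficients of $W_x$, which lie in $w_0^{-1}\Z[x]$. Hence there is a polynomial $G$ with
\[
 G(x)\ =\ (\lambda^pw_0\Disc)^{qn}\det dF(u)
\]
whenever $W_x$ has distinct roots, and there is a positive integer $e=B^{O(1)}$ with $\deg G\le e$ and $w_0^eG\in\Z[x]$. Since $\Psi$ is finite, a general $V_x$ is simple and $W_x$ has distinct roots. So $G\ne0$ by Proposition~\ref{prop:jacobian}.

We may assume $R\ge e$. Then $G$ is nonzero at some integer point of $\Omega:=[-R,R]^n$, and $\sup_\Omega|G|\ge w_0^{-e}$. By the Brudnyi--Ganzburg inequality, the set $\omega:=\{x\in\Omega:|G(x)|\le\beta\}$ has measure at most $4n(2R)^nw_0\,\beta^{1/e}$. The Jacobian determinant of $\Psi$ on $\Omega$ is at most $\exp(B^{O(1)})$ in modulus, so $|\Psi(\omega)|\le\exp(B^{O(1)})\beta^{1/e}$. This is at most $\exp(-e^\tau)$ for some $\beta=\exp(-B^{O(1)}e^\tau)$.

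Let $E$ be the union of $\Psi(\omega)$ and the real critical values of $\Psi\colon\C^n\to\C^n$, which form a null set. If $W\notin E$ is $B$-separated, each real solution has $|G(x)|>\beta$, so $|\det dF(u)|\ge\beta\exp(-B^{O(1)})$. Finally, $\|dF(u)^{-1}\|\le M^{qn}/|\det dF(u)|$ by \eqref{eq:bounds}.
\end{proof}

\section{An Upper Bound via Half of the Equations}\label{sec:upper}

\subsection{Small Singular Values}

Let $I\subset\{1,\dots,n\}$. The principal submatrix of $dF(u)$ on the indices $(j,i)$ with $i\in I$ acts on $\C^I\otimes\C^q$, and it has the form
\begin{equation}\label{eq:A}
 A\ =\ C\otimes\Id_q+\Lambda\,.
\end{equation}
Here $C_{ii}=0$, $C_{ik}=1/(y_i-y_k)$ for $i\ne k$, and $\Lambda$ is block diagonal with one $q\times q$ block for each $i\in I$. The matrix $C$ satisfies the commutation relation of the Calogero--Moser system \cite{KKS,Wilson}. We use this relation to show that $A$ has few small singular values, regardless of $\Lambda$.

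\begin{proposition}\label{prop:corank}
Let $A$ have the form \eqref{eq:A}, with $\|A\|\le M$ and $|y_i|\le M$. For each integer $1\le J\le n$, at most $qJ+qn/J$ singular values of $A$ are less than $M^{-5J}$.
\end{proposition}

\begin{proof}
Let $X:=\operatorname{diag}(y_i)\otimes\Id_q$, and let $U$ be the tensor product of the all-ones matrix with $\Id_q$, which has rank $q$. Since $X$ commutes with $\Lambda$,
\begin{equation}\label{eq:CM}
 AX\ =\ XA+\Id-U\,.
\end{equation}
Suppose $k$ singular values are less than $\sigma:=M^{-5J}$, so that $\|Av\|\le\sigma\|v\|$ on a subspace of dimension $k$. Let $Y$ consist of the vectors $v$ in this subspace with $UX^jv=0$ for $0\le j<J$. Then $\dim Y\ge k-qJ$. By \eqref{eq:CM} and induction,
\begin{equation}\label{eq:derivative}
 AX^jv\ =\ jX^{j-1}v+X^jAv\qquad\text{for } v\in Y\text{ and } 0\le j<J\,.
\end{equation}

We claim that the map $Y^J\to\C^I\otimes\C^q$ sending $(v_0,\dots,v_{J-1})$ to $\sum_jX^jv_j$ is injective. Take an element of its kernel, let $\mu:=\max_j\|v_j\|$, and set
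\[
 g_l\ :=\ \sum_{j=l}^{J-1}\frac{j!}{(j-l)!}X^{j-l}v_j\,.
\]
Then $g_0=0$. By \eqref{eq:derivative} and $J\le M$, we have $\|Ag_l-g_{l+1}\|\le M^{2J}\sigma\mu$. Hence $\|g_l\|\le M^{3J}\sigma\mu$ for $l<J$. Taylor's formula gives
\[
 j!\,v_j\ =\ \sum_{l=j}^{J-1}\frac{(-X)^{l-j}}{(l-j)!}\,g_l\,,
\]
so $\mu\le M^{4J}\sigma\mu$, and $\mu=0$. This proves the claim, and $J(k-qJ)\le qn$ follows.
\end{proof}

\subsection{Solutions in a Small Ball}

Few small singular values imply few nearby solutions. The proof applies B\'ezout's Theorem to a Taylor polynomial, a device common in quantitative geometry \cite{YC}.

\begin{proposition}\label{prop:local}
Let $0<\sigma,\delta\le1$. Suppose $F(u)=0$ and at most $k$ singular values of $dF(u)$ are less than $\sigma$. Then $F$ has at most $\bigl(8+2\log_2(1/\delta)\bigr)^k$ zeros $\tilde u$ with $\|\tilde u-u\|\le\sigma/32$ and $\|dF(\tilde u)^{-1}\|\le1/\delta$.
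\end{proposition}

\begin{proof}
We may assume that exactly $k$ singular values are less than $\sigma$. By \eqref{eq:quadratic},
\[
 \Phi(h)\ :=\ 8\sigma^{-2}F(u+\sigma h/8)\ =\ Ah+\tfrac18Q(h,h)\,,\qquad A:=dF(u)/\sigma\,.
\]
The zeros in question give zeros of $\Phi$ with $\|h\|\le1/4$ and $\|d\Phi(h)^{-1}\|\le1/\delta$. After unitary changes of coordinates in the source and target, we may write $h=(h',h'')$ with $h''\in\C^k$, $\Phi=(\Phi',\Phi'')$, $Q=(Q',Q'')$, and $A=A'\oplus A''$, where $\|(A')^{-1}\|\le1$ and $\|A''\|\le1$.

For $\|h''\|\le1$, the map $h'\mapsto-\frac18(A')^{-1}Q'(h,h)$ is a contraction of the unit ball. So $\Phi'=0$ has a unique solution $h'=\phi(h'')$ in that ball, and $\phi$ is holomorphic. This settles the case $k=0$. In general, $G(h''):=\Phi''(\phi(h''),h'')$ satisfies $\|G\|\le2$ on the unit ball of $\C^k$. Our zeros give distinct zeros $a$ of $G$ with $\|a\|\le1/4$. The matrix $dG(a)$ is a Schur complement in $d\Phi$, so its inverse is a block of $d\Phi^{-1}$ and has norm at most $1/\delta$.

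Cauchy's estimates on the ball of radius $3/4$ about $a$ give $\|G(a+b)-dG(a)b\|\le4\|b\|^2$ for $\|b\|\le1/12$. Hence $\|G(a+b)\|\ge\delta\|b\|/2$ for $\|b\|\le\delta/12$. The balls of radius $\delta/24$ about the points $a$ are therefore disjoint, and $\|G\|\ge\delta^2/48$ on their boundaries.

Let $G_T$ be the Taylor polynomial of $G$ at the origin of degree $T:=\lceil7+2\log_2(1/\delta)\rceil$. On the ball of radius $1/2$ we have $\|G-G_T\|\le2^{1-T}\le\delta^2/64$. By Rouch\'e's Theorem, $G_T$ has an isolated zero in each of the small balls. By B\'ezout's Theorem, there are at most $T^k$ of them.
\end{proof}

\subsection{Subsystems}

For $I\subset\{1,\dots,n\}$, let $\nu:=q\cdot\#I$, and let $H\colon\C^\nu\to\C^\nu$ consist of the polynomials $F_{j,i}$ with $i\in I$, with the variables $u_{j,k}$ for $k\notin I$ set to zero. If $v$ denotes the part of $u$ indexed by $I$, then
\begin{equation}\label{eq:H}
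 F_{j,i}(u)\ =\ H_{j,i}(v)+\sum_{k\notin I}\frac{u_{j,k}}{y_i-y_k}\qquad\text{for } i\in I\,.
\end{equation}
Thus $dH(v)$ is a principal submatrix of $dF(u)$, and $H$ has an expansion of the form \eqref{eq:quadratic}, whose quadratic part we also call $Q$.

\begin{definition}
For a linear subspace $L\subset\C^\nu$, let $Z(L)$ be the set of $v\in\C^\nu$ such that every coordinate of $v$ has modulus at most $2$, $H(v)\in L$, and $dH(v)$ is surjective modulo $L$.
\end{definition}

\begin{proposition}\label{prop:packing}
Let $\dim L=\kappa$ and $0<\eta\le1$. A subset of $Z(L)$ whose points are at mutual distances at least $\eta$ has at most $p^{\#I}(36p\nu/\eta^2)^\kappa$ elements.
\end{proposition}

\begin{proof}
The variety $H^{-1}(L)$ is smooth of dimension $\kappa$ at each point of $Z(L)$. Let $Z$ be the union of its $\kappa$-dimensional irreducible components. We claim that a general fiber of the projection of $Z$ to any $\kappa$ coordinates has at most $p^{\#I+\kappa}$ points.

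Such a fiber is finite and meets no other component of $H^{-1}(L)$. Let $\ell\colon\C^\kappa\to L$ be a linear isomorphism. The points of the fiber give isolated solutions of the square system $H(v)=\ell(b)$, whose unknowns are $b\in\C^\kappa$ and the $\nu-\kappa$ free coordinates of $v$. For each free coordinate substitute $v_{j,i}=\xi_{j,i}^{\,j-1}+\gamma_{j,i}$, with general constants $\gamma_{j,i}$. By \eqref{eq:F}, the equation with index $(j,i)$ then has degree at most $j$, so there are at most $(p!)^{\#I}$ isolated solutions. Each point of the fiber gives $\prod(j-1)$ of them, where the product is over the free coordinates. This product is at least $((p-1)!)^{\#I}p^{-\kappa}$, which proves the claim.

By Wirtinger's formula, the part of $Z$ in the polydisc of radius $3$ has volume at most $\binom\nu\kappa p^{\#I+\kappa}(9\pi)^\kappa$. The open balls of radius $\eta/2$ about the given points are disjoint and lie in this polydisc. By Lelong's inequality, each contains volume at least $\pi^\kappa(\eta/2)^{2\kappa}/\kappa!$ of $Z$. Dividing gives the bound.
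\end{proof}

An approximate solution of $H(v)\in L$ need not lie near an exact one. This is repaired by discarding a few equations. For a set $P$ of coordinates, we write $\C^P\subset\C^\nu$ for their span.

\begin{proposition}\label{prop:newton}
Let $J\ge1$. Suppose that the coordinates of $v$ have modulus at most $1$, that $H(v)$ is within $M^{-14J}$ of a linear subspace $L$, and that exactly $k$ singular values of $dH(v)$ are less than $M^{-5J}$. Then there are a set $P$ of $k$ coordinates and a point $\tilde v\in Z(L+\C^P)$ with $\|\tilde v-v\|\le M^{-7J}$.
\end{proposition}

\begin{proof}
Let $A:=dH(v)$. Let $\Theta$ be a $k\times\nu$ matrix whose kernel is spanned by the left singular vectors of $A$ with singular value at least $M^{-5J}$. Choose a set $P$ of $k$ columns for which $|\det\Theta_P|$ is largest. By Cramer's rule, the entries of $\Theta_P^{-1}\Theta$ have modulus at most $1$. So each $b\in\C^\nu$ is congruent modulo $\C^P$ to a vector of $\ker\Theta$ which depends linearly on $b$ and has norm at most $(1+\nu)\|b\|\le M\|b\|$. Inverting $A$ on $\ker\Theta$, we obtain a linear map $R$ with
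\[
 ARb\equiv b\pmod{\C^P}\qquad\text{and}\qquad\|R\|\le M^{6J}\,.
\]

Write $H(v)\equiv e\pmod L$ with $\|e\|\le M^{-14J}$. The map $b\mapsto-e-Q(Rb,Rb)$ sends the closed ball of radius $2M^{-14J}$ to itself, so it has a fixed point $b$. Let $\tilde v:=v+Rb$. Then $\|\tilde v-v\|\le2M^{-8J}\le M^{-7J}$, and
\[
 H(\tilde v)\ \equiv\ e+b+Q(Rb,Rb)\ =\ 0\pmod{L+\C^P}\,.
\]
Moreover, $dH(\tilde v)Rh\equiv h+2Q(Rb,Rh)\pmod{\C^P}$, and the last term has norm at most $4M^{-2J}\|h\|$. So $dH(\tilde v)$ is surjective modulo $\C^P$.
\end{proof}

\subsection{The Upper Bound}

\begin{definition}
A \emph{standard disc} is a set $\{z:|z-w|\le\frac12\Imm w\}$ with $\Imm w>0$.
\end{definition}

The standard discs are the discs of one fixed radius for the hyperbolic metric on the upper half-plane. We come to our first main result.

\begin{theorem}\label{thm:upper}
There is an absolute constant $K$ with the following property. Let $p\ge2$, $m\ge1$, and $B\ge n=mp$ be integers, let $\tau\ge(\log B)^2$, and let $E(B,\tau)$ be the set of measure at most $\exp(-e^\tau)$ from Proposition~\ref{prop:exceptional}. Suppose $W\notin E(B,\tau)$ is real and $B$-separated, and at least $c$ of its roots lie in a union of $\rho\ge1$ standard discs. Then
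\[
 N(W)\ \le\ p^{\,n-c}\exp\bigl(Kp\,n^{5/6}\rho^{1/6}\tau\bigr)\,.
\]
\end{theorem}

\begin{proof}
Discarding unnecessary discs, we may assume $\rho\le n$. Set
\[
 J:=\lceil(n/\rho)^{1/3}\rceil\,,\qquad J':=\lceil(n/\rho)^{1/6}\rceil\,,\qquad\sigma:=M^{-5J'}\,.
\]
We identify solutions with their residue vectors.

\smallskip
\emph{Step 1: choosing a subsystem.} Dilate the discs by $\lambda$ and reflect them in the real axis. Let $w_1,\dots,w_\rho$ be the new centers. For $0\le l\le J$, let $\Omega_l$ be the union of the discs
\[
 |y-w_a|\ \le\ \Bigl(\frac12+\frac{l}{4J}\Bigr)|\Imm w_a|\,,\qquad 1\le a\le\rho\,.
\]
These sets lie in the lower half-plane. Choose $l<J$ so that $\Gamma:=\{i:y_i\in\Omega_{l+1}\setminus\Omega_l\}$ has at most $n/J$ elements, and let $I:=\{i:y_i\notin\Omega_l\}$. As $W$ is real, $\#I\le n-c$. If $k\notin I$, then $\overline{y_k}$ is a root with index in $I$. So for real solutions $u,u'$, whose parts indexed by $I$ are $v,v'$, we have
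\begin{equation}\label{eq:half}
 \|u-u'\|\ \le\ 2\|v-v'\|\,.
\end{equation}

\smallskip
\emph{Step 2: the omitted residues.} We use the expansion underlying the fast multipole method \cite{GR}. Let $k\notin I$, and let $w_a$ be the center of a disc of $\Omega_l$ containing $y_k$. For $i\in I\setminus\Gamma$ we have $|y_k-w_a|\le(1-\frac1{3J})|y_i-w_a|$, and
\[
 \frac1{y_i-y_k}\ =\ \sum_{e=1}^{s}\frac{(y_k-w_a)^{e-1}}{(y_i-w_a)^{e}}+\Bigl(\frac{y_k-w_a}{y_i-w_a}\Bigr)^{s}\frac1{y_i-y_k}\,.
\]
Take $s:=\lceil45J^2\log M\rceil$, so that the last term has modulus at most $M^{-15J}/|y_i-y_k|$. Let $L_0\subset\C^I$ be spanned by the coordinate vectors indexed by $\Gamma$ and the vectors $((y_i-w_a)^{-e})_{i\in I}$ with $1\le a\le\rho$ and $1\le e\le s$. Let $L:=L_0\otimes\C^q$. This subspace is the same for all solutions, and $\dim L\le q(n/J+\rho s)$. Recall that $\sum_k|y_i-y_k|^{-1}\le1$. By \eqref{eq:H} and \eqref{eq:bounds}, for every solution $u$ the vector $H(v)$ is within $\sqrt\nu\,M^{-15J}\le M^{-14J}$ of $L$.

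\smallskip
\emph{Step 3: covering the real solutions.} Choose a maximal set $\mathcal S$ of real solutions at mutual distances greater than $\sigma/32$. Let $k_0:=qJ+qn/J$. By Propositions~\ref{prop:corank} and~\ref{prop:newton}, each $u\in\mathcal S$ gives a set $P$ of at most $k_0$ coordinates and a point $\tilde v\in Z(L+\C^P)$ with
\[
 \|\tilde v-v\|\ \le\ M^{-7J}\ \le\ \sigma/256\,.
\]
By \eqref{eq:half}, the points $\tilde v$ are at mutual distances at least $\sigma/128$. There are at most $(\nu+1)^{k_0}\le M^{k_0}$ choices for $P$, and
\[
 \dim(L+\C^P)\ \le\ \kappa_0\ :=\ q(n/J+\rho s)+k_0\ =\ O\bigl(p\,n^{2/3}\rho^{1/3}\log B\bigr)\,.
\]
We apply Proposition~\ref{prop:packing} to each $L+\C^P$, with $\eta=\sigma/128$. Since $36p\nu/\eta^2\le M^{O(J')}$, we obtain
\[
 \#\mathcal S\ \le\ p^{\,n-c}M^{O(J'\kappa_0)}\ \le\ p^{\,n-c}\exp\bigl(O(p\,n^{5/6}\rho^{1/6}(\log B)^2)\bigr)\,.
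\]

\smallskip
\emph{Step 4: counting within each ball.} Every real solution lies within $\sigma/32$ of some $u\in\mathcal S$. By Proposition~\ref{prop:corank}, the number of singular values of $dF(u)$ less than $\sigma$ is at most
\[
 qJ'+qn/J'\ \le\ 3p\,n^{5/6}\rho^{1/6}\,.
\]
By Proposition~\ref{prop:exceptional}, every real solution $\tilde u$ has $\|dF(\tilde u)^{-1}\|\le1/\delta$, where $\log(1/\delta)=B^{O(1)}e^\tau$. As $\tau\ge(\log B)^2$, we have $\log(8+2\log_2(1/\delta))=O(\tau)$. By Proposition~\ref{prop:local}, each ball contains at most $\exp(O(p\,n^{5/6}\rho^{1/6}\tau))$ real solutions. Multiplying by $\#\mathcal S$ completes the proof.
\end{proof}

\section{Typical Instances}\label{sec:typical}

\subsection{The Number of Real Solutions}

We now fix $p$ and let $m$ tend to infinity. We also fix $0<\eps<1$ and a positive integer $A$. Implied constants may depend on these. Let $E_n:=E(B,\tau)$ for $B=n^A$ and $\tau=(\log B)^2$, so that
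\[
 |E_n|\ \le\ \exp(-n^{\log n})\,.
\]
The following is our second main result.

\begin{theorem}\label{thm:count}
Let $W\notin E_n$ be real and $n^A$-separated, with osculation type $(r,c)$. Suppose its roots in the upper half-plane are covered by at most $n^{1-\eps}$ standard discs. If $m$ is sufficiently large, and if $r\ge(\log n)^2$ or $m+p$ is odd, then
\[
 \log N(W)\ =\ \Bigl(1-\frac cn\Bigr)\log d+O\bigl(n^{1-\eps/6}(\log n)^2\bigr)\,.
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} gives $\log N(W)\le(n-c)\log p+O(n^{1-\eps/6}(\log n)^2)$. All solutions are simple because $W\notin E_n$, so Proposition~\ref{prop:lower} gives the matching lower bound. Now apply \eqref{eq:d}.
\end{proof}

The hypothesis on $r$ and $m+p$ is used only for the lower bound. Some such hypothesis is needed, since $N(W)$ can vanish when $p=2$ and $m$ is even \cite{EGdeg}.

The covering hypothesis holds unless many nonreal roots are very near the real projective line. For $0<h<1$, the region
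\[
 \mathcal R_h\ :=\ \{z:\Imm z\ge h(1+|z|^2)\}
\]
is covered by $O(1/h)$ standard discs. Indeed, its part with $y\le\Imm z\le2y$ has $|\Ree z|\le\sqrt{2y/h}$. This part is covered by $O(1+1/\sqrt{yh})$ squares of side $y/2$, each of which lies in a standard disc. We sum over the numbers $y=2^lh$ between $h$ and $1/h$.

This yields a converse to the Mukhin--Tarasov--Varchenko Theorem. If the real solutions are not an exponentially small fraction of all solutions, then almost all roots are almost real.

\begin{corollary}\label{cor:converse}
Let $W\notin E_n$ be real and $n^A$-separated. If at least $\eps n$ of its roots satisfy $|\Imm z|\ge n^{\eps-1}(1+|z|^2)$, then $N(W)\le d^{\,1-\eps/2+o(1)}$.
\end{corollary}

\begin{proof}
At least $\eps n/2$ roots lie in $\mathcal R_h$ for $h=n^{\eps-1}$. Apply Theorem~\ref{thm:upper} with $\rho=O(n^{1-\eps})$.
\end{proof}

\subsection{Random Instances}

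The frequency tables of \cite{Hein,HHS} record random instances of each osculation type. To model them, we fix one probability density on $\R$ and one on the upper half-plane, both bounded and of bounded support. A \emph{random instance of type $(r,c)$} has as its roots $r$ points drawn from the first density and $c$ points drawn from the second, all independently, together with the conjugates of the latter.

\begin{corollary}\label{cor:random}
For each $m$ choose an osculation type $(r,c)$, with $r\ge(\log n)^2$ if $m+p$ is even. With probability tending to one, a random instance of type $(r,c)$ has $d^{\,1-c/n+o(1)}$ real solutions.
\end{corollary}

\begin{proof}
By a union bound, $W$ is $n^4$-separated with probability $1-O(n^{-2})$. For $h=n^{-1/2}$, the expected number of roots in the upper half-plane outside $\mathcal R_h$ is $O(\sqrt n)$. We give each of them its own disc. By Markov's inequality, $n^{2/3}$ standard discs suffice with probability tending to one.

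The map from the $r+c$ chosen points to $W$ is at most $n!$ to one. Its Jacobian determinant has modulus $2^c\prod_{i<k}|z_i-z_k|$, which is at least $n^{-2n^2}$ when $W$ is $n^4$-separated. So the probability that $W$ is $n^4$-separated and lies in $E_n$ is at most $\exp(O(n^2\log n))\,|E_n|=o(1)$. Now apply Theorem~\ref{thm:count} with $A=4$ and $\eps=1/3$.
\end{proof}

For these osculation types, Proposition~\ref{prop:lower} shows that the typical number of real solutions and the least number over general instances have the same exponential order.

We may also choose the coefficients of the Wronskian at random. A \emph{Kostlan polynomial} is $P=\sum_{k=0}^n\binom nk^{1/2}\xi_kt^k$, where the $\xi_k$ are independent standard real Gaussians.

\begin{corollary}[Square Root Law]\label{cor:kostlan}
Let $P$ be a Kostlan polynomial of degree $n=mp$, and let $W:=P/\xi_n$. With probability tending to one, $N(W)=d^{\,1/2+o(1)}$.
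\end{corollary}

\begin{proof}
The number $r$ of real roots has mean $\sqrt n$ and variance $O(\sqrt n)$ \cite{Kostlan,Dalmao}. So with probability tending to one, $r\ge(\log n)^2$ and $c/n=1/2-o(1)$. We show that the other hypotheses of Theorem~\ref{thm:count} hold with probability tending to one, for $A=15$ and $\eps=1/3$.

We use the Bombieri norm $\|\sum a_kt^k\|^2=\sum a_k^2/\binom ek$ on real polynomials of degree at most $e$. Integrating over $\xi_n$ shows that the density of $W$ is proportional to $\|W\|^{-n-1}$ and is at most $\E|\xi_n|^n\le n^n$. Thus $W\in E_n$ with probability $o(1)$.

Next we check separation. Except with probability $o(1)$, all $|\xi_k|\le n$ and $|\xi_n|\ge1/n$. Then the coefficient of $t^{n-k}$ in $W$ has modulus at most $n^{2+k/2}$, so all roots have modulus at most $2n^{5/2}\le n^3$. Given the osculation type, the real roots and the roots in the upper half-plane, each listed in random order, have joint density proportional to
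\[
 \prod_{i<k}|z_i-z_k|\cdot\|W\|^{-n-1}\,.
\]
Fix all of these points except one, called $z$. Write $W=fg$, where $f$ is the minimal polynomial of $z$ over $\R$. The Bombieri norm is submultiplicative, and $\|f\|\,\|g\|\le n\|W\|$ \cite{BBEM}. Moving $z$ by $O(n^{-3})$ changes $f$ by $O(n^{-3})\|f\|$, so it changes $\|W\|^{-n-1}$ by a bounded factor. The other factor of the density is the absolute value of a real polynomial of degree at most $2n$ in the one or two real coordinates of $z$. By the Markov inequality for derivatives of polynomials, its value at $z$ is at most $O(n^4)$ times its mean over an interval or square of side $n^{-3}$ with lower left corner $z$. Hence the conditional density of $z$ is $O(n^{10})$. A union bound shows that $W$ is $n^{15}$-separated with probability $1-o(1)$.

Finally we check the covering. In the coordinate $\zeta=(z-\sqrt{-1})/(z+\sqrt{-1})$, the roots in the upper half-plane are the zeros in the unit disc of
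\[
 \widetilde P(\zeta)\ :=\ (1-\zeta)^nP\Bigl(\sqrt{-1}\,\frac{1+\zeta}{1-\zeta}\Bigr)\,.
\]
Each value $\widetilde P(\zeta)$ is a centered Gaussian vector in $\R^2$, with $\E|\widetilde P(\zeta)|^2=2^n(1+|\zeta|^2)^n$. Therefore $\E\log|\widetilde P(\zeta)|=\frac n2\log(2+2|\zeta|^2)+O(1)$, uniformly in $\zeta$. Let $h:=n^{-1/2}$, $a:=1-2h$, and $b:=1-h$, and let $c'$ count the zeros with $|\zeta|\le b$. Jensen's formula gives
\[
 \E c'\cdot\log\frac ba\ \ge\ \frac n2\log\frac{1+b^2}{1+a^2}-O(1)\,,
\]
so $\E c'\ge n/2-O(\sqrt n)$. Since $c\le n/2$, we have $\E(c-c')=O(\sqrt n)$. The disc $|\zeta|\le b$ lies in $\mathcal R_{h/2}$, so $n^{2/3}$ standard discs suffice with probability tending to one.
\end{proof}

\section{Summary}

In Section~\ref{sec:square}, we described the solutions of an inverse Wronski problem by a square system of quadratic equations in their residues. In Section~\ref{sec:upper}, we showed that the Jacobian of this system has few small singular values, and this allowed us to count real solutions using the equations at only $n-c$ of the roots. In Section~\ref{sec:typical}, we found that the resulting bound has the same exponential order as the lower bounds of Eremenko--Gabrielov and Mukhin--Tarasov. For fixed $p$, those signed counts therefore lose only a subexponential factor to cancellation on a typical instance.

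Our results have three limitations. We have not removed the separation hypothesis or the exceptional set from Theorem~\ref{thm:upper}. The latter enters only in Step~4, where it excludes large clusters of nearly equal solutions. The error term is too large to be useful when $p$ and $m$ are comparable. Finally, we treat only hypersurface Schubert conditions, because Propositions~\ref{prop:exceptional} and~\ref{prop:corank} rely on the Wronskian having simple roots.

\end{document}
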